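\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Series expansions from corner transfer matrices: matrix size and complexity for the hard squares model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
From a calculation of 92 terms of the hard squares partition function, Chan estimated that $n$ terms require corner transfer matrices of size $1.69^{\sqrt n}$ and, at best, time $4.85^{\sqrt n}$. We prove that for large $n$ the size lies between $1.774^{\sqrt n}$ and $1.791^{\sqrt n}$, and that no smaller matrix product gives a variational estimate of the same accuracy. We then give a variant of the method which needs no diagonalization and provably generates $n$ terms in $O(4^{\sqrt n})$ bit operations. For a class of models which includes the Ising model in a field, our upper and lower bounds coincide, and we find the exact leading power of every eigenvalue of the corner transfer matrix.
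\end{abstract}

\section{Introduction}

The subject of this paper is the cost of generating series with corner transfer matrices (CTMs). We determine, to within one per cent, the constant which governs the size of these matrices for the hard squares model, and use it to obtain an algorithm with a proved running time.

A hard squares configuration is an independent set of sites of $\mathbb Z^2$, that is, a set with no two sites adjacent. A finite region $\Omega$ has partition function $Z(\Omega)=\sum_I z^{|I|}$, summed over the independent sets $I\subseteq\Omega$. The quantity to be expanded is
\[\kappa=\lim Z(\Omega)^{1/|\Omega|}=1+z-2z^2+8z^3-40z^4+\cdots,\]
where the limit is over growing squares. By `$n$ terms' we mean $\kappa$ modulo $z^n$.

The finite lattice method of de Neef and Enting (\cite{dNE}) takes time exponential in $n$. Baxter's variational approach (\cite{B68,B78}) led to the CTM method, which was applied to the Ising model in \cite{BE} and to hard squares in \cite{BET}. Nishino and Okunishi (\cite{NO}) turned it into the CTM renormalization group (CTMRG). Chan (\cite{Chan}) adapted the CTMRG to series and obtained 92 terms of $\kappa$. These were analysed further by Jensen (\cite{Jensen}), and the method was extended in \cite{Chan2}.

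There are two CTMs, $A(0)$ and $A(1)$, one for each value of the corner spin. The rule in \cite{Chan} is that for $n$ terms one keeps the eigenvalues whose leading power of $z$ is less than $n/4$. Let $m_a(n)$ be the number of such eigenvalues of $A(a)$. On the evidence of a fit, Chan proposed that $m_a(n)$ grows like $\beta^{\sqrt n}$ with $\beta\approx1.69$, and conjectured that $\beta$ is the same for both matrices. This gave a running time $\alpha^{\sqrt n}$ with $\alpha\approx4.85$ or $8.21$, depending on the implementation.

For integrable models the CTM spectrum is known, and for hard hexagons it is described by the Rogers--Ramanujan partitions (\cite{B80}). Okunishi, Hieida and Akutsu (\cite{OHA}) argued that non-integrable models have spectra of the same asymptotic form, and Alba, Haque and L\"auchli (\cite{AHL}) studied the first few perturbative orders of the analogous entanglement spectra.

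Subexponential counting algorithms have been found by a different route, namely by cutting each configuration where it is sparse. Zbarsky (\cite{Zbarsky}) did this for self-avoiding walks. Nederlof's algorithm for planar graphs (\cite{Nederlof}) yields $n$ terms of $\kappa$ in time $\exp(\sqrt n\,(\log n)^{O(1)})$. Very recently Tu (\cite{Tu}) obtained time $\exp(O(n^{1-1/d}))$ for the zero-field Ising series on $\mathbb Z^d$. An exponent of order $\sqrt n$ is therefore not new in itself. These bounds leave the constant in the exponent unspecified, and they do not concern the CTM spectrum.

We prove the following.
\begin{enumerate}
\item For $a=0,1$ (Theorem \ref{thm:size}),
\[1.774<e^{\pi/\sqrt{30}}\le\liminf m_a(n)^{1/\sqrt n}\le\limsup m_a(n)^{1/\sqrt n}<1.791.\]
The proposed form of growth is thus correct, but the value $1.69$ is not. Also $m_1(n+1)\le m_0(n)\le2m_1(n+1)$, so the two matrices grow at the same rate.
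\item On a wide strip, any real matrix product whose variational estimate is correct to $n$ terms contains a matrix of size at least $m_0(n)$ (Theorem \ref{thm:necessary}).
\item A deterministic algorithm finds $n$ terms of $\kappa$ in $O(4^{\sqrt n})$ bit operations (Theorem \ref{thm:time}).
\item For nearest-neighbour models with positive, non-degenerate bond weights, the leading powers of all CTM eigenvalues are given by an explicit formula (Theorem \ref{thm:exact}). Integrability is not needed. For the high-field Ising series, $\beta=e^{\pi/\sqrt{24}}$ exactly.
\end{enumerate}
Our algorithm is a variant of the variational method, and we do not prove that the CTMRG iteration itself converges. The constant $4$ uses fast matrix multiplication. We have not calculated any new coefficients.

Section \ref{sec:ctm} relates the eigenvalues to the minors of the transfer matrix of an octant, and Section \ref{sec:powers} bounds these minors from both sides. The algorithm is described in Section \ref{sec:implementation}. We deduce the matrix size and running time in Section \ref{sec:convergence}, compare them with Chan's data in Section \ref{sec:analysis}, and conclude in Section \ref{sec:conclusion}.

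\section{The corner transfer matrices}\label{sec:ctm}

\subsection{Matrices of series}

Let $R$ be the ring of power series in $z^{1/\nu}$ over a field, where $\nu$ is any fixed multiple of $4$. The field is $\mathbb R$ unless we say otherwise. The \emph{order} of a series is its leading power, with $\ord0=\infty$, and the order of a vector is the least order of its entries.

Invertible row and column operations over $R$ bring any matrix $X$ to its Smith form, with diagonal entries $z^{s_1},z^{s_2},\ldots$ and $0\le s_1\le s_2\le\cdots\le\infty$. We write $s_i=s_i(X)$ and
\[\delta_r(X)=s_1+\cdots+s_r,\qquad \rho_h(X)=\#\{i:s_i<h\}.\]
We use three standard facts.
\begin{itemize}
\item[(S1)] $\delta_r(X)$ is the least order of an $r\times r$ minor of $X$. By the Cauchy--Binet formula, $\delta_r(XY)\ge\delta_r(X)+\delta_r(Y)$.
\item[(S2)] $\rho_h(X)$ is the least $d$ such that $X\equiv YY'\pmod{z^h}$ with $Y$ having $d$ columns. Hence $\rho_h$ depends only on $X$ modulo $z^h$, is subadditive, and does not increase when $X$ is multiplied on either side by a matrix over $R$.
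\item[(S3)] Over $\mathbb R$ we have $s_i(XX^T)=2s_i(X)$, and these are the orders of the eigenvalues of $XX^T$.
\end{itemize}
For (S3), note that the sum of the principal $r\times r$ minors of $XX^T$ is the sum of the squares of all $r\times r$ minors of $X$. It therefore has order exactly $2\delta_r(X)$. The two claims follow from (S1) and from the Newton polygon of the characteristic polynomial.

We also use the Mayer expansion (see for example \cite{SS}) in the form
\begin{equation}
\log Z(\Omega)=\sum_{\Gamma\subseteq\Omega}\varphi(\Gamma).\label{eq:mayer}
\end{equation}
Here $\Gamma$ runs over non-empty connected sets, and $\varphi(\Gamma)$ is a translation-invariant series of order at least $|\Gamma|$.

\subsection{The octant matrix}

Let $O_L=\{(x,y):1\le x\le L,\ 0\le y\le x\}$. We call $y=0$ the \emph{axis} and $y=x$ the \emph{diagonal}. For $I\subseteq O_L$, let $\|I\|$ be the number of sites of $I$, with those on the axis or diagonal counted as $\frac12$. For $\Omega\subseteq O_L$ and $\sigma,\tau\subseteq\{1,\ldots,L\}$, define
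\[C_\Omega[\sigma,\tau]=\sum_I z^{\|I\|}.\]
The sum is over independent $I\subseteq\Omega$ whose sites on the axis have $x$-coordinates $\sigma$ and whose sites on the diagonal have $x$-coordinates $\tau$.

Write $C(0)$ for this matrix when $\Omega=O_L$, and $C(1)$ when $\Omega=O_L\setminus\{(1,0)\}$. Two octants joined along the diagonal form a quadrant, so the CTM of the square $[0,L]^2$ with corner spin $a$ is
\begin{equation}
A(a)=z^{a/4}\,C(a)C(a)^T.\label{eq:gram}
\end{equation}
By (S3) its eigenvalues have orders $a/4+2s_i(C(a))$. The next lemma lets us pass to the infinite quadrant.

\begin{lemma}\label{lem:stable}
Let $h$ be a positive integer. The numbers $s_i(C(a))$ which are less than $h$ are the same for all $L\ge2h$.
\end{lemma}
\begin{proof}
A non-zero entry of $C(a)$ equals $z^{(|\sigma|+|\tau|)/2}Z^{\sigma,\tau}$, where $Z^{\sigma,\tau}$ is the partition function of the sites with $0<y<x$ which are adjacent to neither $\sigma$ nor $\tau$. By (\ref{eq:mayer}),
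\[\frac{Z^{\sigma,\tau}Z^{\emptyset,\emptyset}}{Z^{\sigma,\emptyset}Z^{\emptyset,\tau}}=\exp\sum_\Gamma\varphi(\Gamma),\]
summed over the connected sets in $0<y<x\le L$ which are adjacent to both $\sigma$ and $\tau$. Such a set meets the lines $y=1$ and $x-y=1$. If it has fewer than $h$ sites, it therefore lies in $x\le2h-2$. So modulo $z^h$ the ratio depends neither on $L$ nor on the elements of $\sigma$ and $\tau$ greater than $2h$. The only direct constraint between $\sigma$ and $\tau$ is at $x=1$. Thus, after rows and columns are scaled by units, $C(a)$ modulo $z^h$ is a fixed matrix extended by multiples of its own rows and columns.
\end{proof}

We write $s_i(a)$ for the limit of $s_i(C(a))$ as $L\to\infty$. The sizes defined in the introduction are then
\begin{equation}
m_a(n)=\#\{i:s_i(a)<(n-a)/8\}.\label{eq:m}
\end{equation}

\begin{lemma}\label{lem:slopes}
For all $n$ we have $m_1(n+1)\le m_0(n)\le2m_1(n+1)$.
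\end{lemma}
\begin{proof}
We obtain $C(1)$ from $C(0)$ by setting the rows with $1\in\sigma$ to zero. The only neighbours of $(1,0)$ in $O_L$ are $(2,0)$ and $(1,1)$. So for $1\in\sigma$, the entry $C(0)[\sigma,\tau]$ equals $z^{1/2}C(1)[\sigma\setminus\{1\},\tau]$ if $2\notin\sigma$ and $1\notin\tau$, and is zero otherwise. Hence $C(0)=C(1)+PC(1)Q$ for some $P$ and $Q$ over $R$. Now apply (S2) with $h=n/8$.
\end{proof}

\section{Leading powers of the eigenvalues}\label{sec:powers}

We bound $\delta_r$ from above by building the octant row by row, and from below by sweeping it with cuts which start at the corner.

\subsection{Minors of low order}

Consider a finite index set in which each index $\tau$ has a non-negative integer \emph{size} $|\tau|$, and put $D=\diag(z^{|\tau|})$. Call a constant matrix \emph{admissible} if, for every $k$, its principal submatrix on the indices of size at most $k$ is invertible. We write $G_{\mathcal F}$ for the submatrix of $G$ formed by a set $\mathcal F$ of columns.

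\begin{definition}
A square matrix $G$ over $R$ \emph{has cost} $w$, where $w$ is a real function of the indices, if the following hold.
\begin{enumerate}
\item[(a)] For every $k$ and every non-zero vector $\x$ supported on sizes at most $k$, the order of $G\x$ is finite and is attained at an index of size at most $k$.
\item[(b)] For every set $\mathcal F$ of $r$ columns, $\delta_r(G_{\mathcal F})\le\sum_{\tau\in\mathcal F}w(\tau)$.
\end{enumerate}
\end{definition}

Both conditions are preserved when $G$ is multiplied on the left by a constant invertible diagonal matrix. They also pass from the blocks of a block diagonal matrix to the whole matrix, even if a constant is added to all the sizes in a block. The following lemma describes the effect of adding a row.

\begin{lemma}\label{lem:cost}
Suppose that $G$ has cost $w$.
\begin{enumerate}
\item[(i)] For $\epsilon\in\{\frac12,1\}$ and every set $\mathcal F$ of $r$ columns,
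\[\delta_r(D^\epsilon G_{\mathcal F})\le\sum_{\tau\in\mathcal F}\big(w(\tau)+\epsilon|\tau|\big).\]
\item[(ii)] If $K$ is admissible, then $KDG$ has cost $w(\tau)+|\tau|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) List $\mathcal F$ as $\tau_1,\ldots,\tau_r$ in order of increasing size. Row reduction over $R$ gives $G_{\mathcal F}=BU$, where $U$ is $r\times r$ and upper triangular, and the columns $\bb_1,\ldots,\bb_r$ of $B$ have linearly independent constant terms $\bar\bb_1,\ldots,\bar\bb_r$. Then $\ord\det U=\delta_r(G_{\mathcal F})$, which is finite.

A non-trivial constant combination of $\bb_1,\ldots,\bb_i$ has order $0$. Up to a power of $z$ it equals $G\x$ for some $\x$ supported on $\tau_1,\ldots,\tau_i$. By (a), the vectors $\bar\bb_1,\ldots,\bar\bb_i$ therefore remain independent when restricted to the rows of size at most $|\tau_i|$. So we can choose rows $\eta_1,\eta_2,\ldots$ in turn, with $|\eta_i|\le|\tau_i|$, such that $\bar\bb_1,\ldots,\bar\bb_i$ have non-zero determinant on $\eta_1,\ldots,\eta_i$. The minor of $D^\epsilon G_{\mathcal F}$ on $\eta_1,\ldots,\eta_r$ has order $\ord\det U+\epsilon\sum_i|\eta_i|$, which proves (i).

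(ii) Condition (b) follows from (i), because $K$ is invertible. For (a), let $\x$ be supported on sizes at most $k$, and let $G\x$ have order $s$. Then $DG\x$ has order at most $s+k$, while its entries of size greater than $k$ have order greater than $s+k$. Its leading coefficient vector is thus supported on sizes at most $k$. As $K$ is admissible, it maps this vector to one with a non-zero entry of size at most $k$.
\end{proof}

Consider the partitions whose parts exceed $a$ and differ from each other by at least $2$, including the empty partition. Let $p_1(a)\le p_2(a)\le\cdots$ be their sums, listed with multiplicity.

\begin{theorem}\label{thm:rr}
For $a=0,1$ and every $r$,
\[s_1(a)+\cdots+s_r(a)\le p_1(a)+\cdots+p_r(a).\]
\end{theorem}
\begin{proof}
Let $\mathcal X_y$ be the family of subsets of $\{y,\ldots,L\}$ with no two consecutive elements, with cardinality as size. For $\eta,\eta'\in\mathcal X_y$, let $K_y[\eta,\eta']$ be $1$ if $\eta\cap\eta'=\emptyset$ and $0$ otherwise. Then
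\[K_y[\eta,\eta']=\sum_{\zeta\subseteq\eta\cap\eta'}(-1)^{|\zeta|}.\]
On any family closed under taking subsets, this expresses $K_y$ as $Y\Sigma Y^T$, with $Y$ unitriangular and $\Sigma$ a diagonal matrix of signs. So $K_y$ is admissible.

For $y\ge1$ and $\eta,\tau\in\mathcal X_y$, let $H_y[\eta,\tau]=\sum_Iz^{|I|}$. Here $I$ runs over the independent sets in rows $y,\ldots,L$ of $O_L$ which have diagonal part $\tau$ and avoid $(x,y)$ for all $x\in\eta$. For $y>L$ we have $H_y=(1)$.

Split $\mathcal X_y$ into the sets without $y$ and those with $y$, and identify the two parts with $\mathcal X_{y+1}$ and $\mathcal X_{y+2}$. We claim that
\begin{equation}
H_y=K_yD\left(\begin{array}{cc}H_{y+1}&0\\0&K_{y+2}DH_{y+2}\end{array}\right).\label{eq:rows}
\end{equation}
The factor $K_yD$ sums over the configuration of row $y$, which contains $y$ exactly when $\tau$ does. If $y\notin\tau$, the higher rows give $H_{y+1}$. If $y\in\tau$, then $y+1\notin\tau$. The configuration of row $y+1$ then lies in $\mathcal X_{y+2}$, and summing over it gives the second block.

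By Lemma \ref{lem:cost}(ii) and downward induction, $H_y$ has cost $\sum_{x\in\tau}(x-y+1)$. Indeed, the inductive hypothesis gives both blocks in (\ref{eq:rows}) the cost $\sum_{x\in\tau}(x-y)$, and $K_yD$ adds $|\tau|$.

The restriction of $C(a)$ to $\mathcal X_{1+a}\times\mathcal X_{1+a}$ is $D^{1/2}GD^{-1/2}$, where $G=H_1$ for $a=0$ and $G=K_2DH_2$ for $a=1$. In both cases $G$ has cost $\sum_{x\in\tau}x$. By Lemma \ref{lem:cost}(i), any $r$ columns $\mathcal F\subseteq\mathcal X_{1+a}$ of $C(a)$ contain an $r\times r$ minor of order at most $\sum_{\tau\in\mathcal F}\sum_{x\in\tau}x$. Take $L$ large, and let $\mathcal F$ consist of the $r$ partitions with the smallest sums.
\end{proof}

\subsection{Cancellation along cuts}

A \emph{cut} is a function $\gamma$ on $\{0,\ldots,L\}$ with $\gamma(0)=0$ and $\gamma(x)-\gamma(x-1)\in\{0,1\}$. We say that step $x$ \emph{rises} if this difference is $1$. A cut divides $O_L$ into a lower part $y\le\gamma(x)$ and an upper part $y>\gamma(x)$. The \emph{trace} of a configuration $I$ is $I_\gamma=\{x:(x,\gamma(x))\in I\}$.

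Every bond between the two parts joins $(x,\gamma(x))$ either to $(x,\gamma(x)+1)$ or, if step $x$ rises, to $(x-1,\gamma(x-1)+1)$. A lower configuration with trace $S$ therefore constrains the upper part only through its \emph{shadow}
\[N(S)=S\cup\{x-1:x\in S\mbox{ and step $x$ rises}\}.\]
The \emph{signature} of $S$ consists of $N(S)$ together with $\{x\in S:\gamma(x)=x\}$.

A \emph{fan} is a family of cuts $\gamma_v$, $0<v<1$, with $\gamma_v(x)$ non-decreasing in $v$, together with weights $w_x\ge0$. We require that $w_x$ times the length of the interval $\{v:\gamma_v(x)=y\}$ is at most $1$, and at most $\frac12$ if $y=0$ or $y=x$. With $w(S)=\sum_{x\in S}w_x$, this gives
\begin{equation}
\|I\|\ge\int_0^1w(I_{\gamma_v})\,dv.\label{eq:average}
\end{equation}

Averaging over cuts is also the starting point of \cite{Zbarsky,Nederlof,Tu}. We combine it with the switching argument of Lindstr\"om, Gessel and Viennot (\cite{Lindstrom,GV}), which lets us use all the cuts at once.

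\begin{lemma}\label{lem:switch}
Fix a fan and a set $\Omega\subseteq O_L$. Every $r\times r$ minor of $C_\Omega$ is a sum of terms $\pm z^{\|I_1\|+\cdots+\|I_r\|}$, in which $I_1,\ldots,I_r$ are independent sets with $r$ different signatures on every cut of the fan.
\end{lemma}
\begin{proof}
Let the minor have rows $\sigma_1,\ldots,\sigma_r$ and columns $\tau_1,\ldots,\tau_r$. It is the sum of $\operatorname{sgn}(\pi)z^{\sum\|I_i\|}$ over permutations $\pi$ and tuples in which $I_i$ has axis part $\sigma_i$ and diagonal part $\tau_{\pi(i)}$.

The fan contains finitely many different cuts, and they are totally ordered. Suppose that two signatures of a tuple agree on some cut. Take the lowest such cut, and on it the lexicographically first such pair $i<j$. Exchange the upper parts of $I_i$ and $I_j$.

The new sets are independent, since the shadows agree. Their axis parts are unchanged. Their diagonal parts are exchanged, because a diagonal site is either in the upper part or on the cut, and $I_i$ and $I_j$ agree at the diagonal sites on the cut. So the term keeps its power of $z$ and changes sign. All traces on the chosen cut and on lower cuts are unchanged, so the exchange is an involution, and these terms cancel.
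\end{proof}

\subsection{Models with positive bond weights}

If no pair of neighbouring spins is forbidden, the two arguments give the same bound. Consider a model with finitely many spin values, in which a spin $b$ has weight $z^{e(b)}$ for a non-negative integer $e(b)$, and a bond has weight $J[b,b']$. We assume that $J$ is a constant symmetric matrix with positive entries, admissible for the sizes $e$. Every positive definite $J$ is admissible. The model then has invertible transfer matrices in both lattice directions, an algebraic analogue of the property used for self-dual quantum circuits in \cite{BKP}.

Let $C(a)$ be the octant matrix of this model with spin $a$ at the origin. As before, the exponents of sites on the axis and diagonal are halved. Each bond on the axis, including the one to the origin, receives the square root of its weight. The CTM is $A(a)=z^{e(a)/4}C(a)C(a)^T$.

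\begin{theorem}\label{thm:exact}
For every $L$, the orders of the eigenvalues of $A(a)$, with multiplicity, are
\[\frac{e(a)}4+2\sum_{x=1}^Lx\,e(\tau_x),\]
where $(\tau_1,\ldots,\tau_L)$ runs over all sequences of spins.
\end{theorem}
\begin{proof}
Let $E_r$ be the sum of the $r$ smallest values of $\sum_xx\,e(\tau_x)$, counted with multiplicity. By (S3) it is enough to show that $\delta_r(C(a))=E_r$.

Give a sequence the size $\sum_xe(\tau_x)$. Block elimination gives $J=Y\Sigma Y^T$, where $\Sigma$ is invertible and connects only equal sizes, and $(Y-I)[b,b']=0$ unless $e(b)>e(b')$. Tensor powers of $J$ have factorizations of the same kind, and so are admissible. Let $H_y[\eta,\tau]$ be the partition function of rows $y,\ldots,L$, with full site weights, diagonal spins $\tau$, and bonds from row $y$ to spins $\eta$ beneath it. In place of (\ref{eq:rows}) we have
\[H_y=J^{\otimes(L-y+1)}DB_y\,(H_{y+1}\oplus\cdots\oplus H_{y+1}).\]
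There is one block for each spin at $(y,y)$, and the constant invertible diagonal matrix $B_y$ contains the bonds within row $y$. By Lemma \ref{lem:cost}(ii), $H_y$ has cost $\sum_{x\ge y}(x-y+1)e(\tau_x)$. Up to non-zero constant factors in its rows, $C(a)$ is $D^{1/2}H_1D^{-1/2}$. Hence $\delta_r\le E_r$ by Lemma \ref{lem:cost}(i).

Conversely, the cuts $\gamma_v(x)=\lfloor vx+\frac12\rfloor$ form a fan with $w_x=x$. Take the signature to be the whole sequence of spins on the cut. The exchange in Lemma \ref{lem:switch} then preserves the product of the weights, so only tuples with $r$ different sequences on every cut contribute to a minor. On each cut, the values of $\sum_xx\,e(\tau_x)$ for these sequences add up to at least $E_r$. Integrating over $v$ as in (\ref{eq:average}) gives $\delta_r\ge E_r$.
\end{proof}

For the Ising model in a reduced field $H$, take $z=e^{-2H}$ and let $e(b)$ be $0$ or $1$. The matrix $J$ is admissible for every non-zero coupling, of either sign. Apart from the shift $e(a)/4$, the orders are twice the sums of the partitions into distinct parts. There are $\exp(\pi\sqrt{M/3}+O(\log M))$ such partitions of $M$ (\cite{Andrews}). So in the infinite quadrant $\exp(\pi\sqrt{n/24}+O(\log n))$ eigenvalues have order less than $n/4$.

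\subsection{Counting signatures for hard squares}

For hard squares, different traces can have the same shadow, and we choose a fan which exploits this. For $j=0,1$ and $q>0$, let $\lambda_j(q)$ be the positive root of
\begin{equation}
1=\lambda^{-1}+q\lambda^{-2}+jq^2\lambda^{-4}.\label{eq:lambda}
\end{equation}
It increases with $q$, and $1\le\lambda_j(q)\le1+q$. Put $\theta=\max(0,2v-1)$ and
\[c_j=\int_0^\infty\log\lambda_j(e^{-s})\,ds,\qquad c(v)=(1-\theta)c_0+\theta c_1,\qquad\frac1{c_*}=\int_0^1\frac{dv}{c(v)}.\]
We show in the appendix that $c_0=\pi^2/15$ and $\sqrt{c_*/2}<0.5825$.

Define continuous functions $u_v(x)$ as follows. For $v\le\frac12$, let $u_v(x)=vx$. For $v\ge\frac12$, integers $k\ge0$ and $0\le s\le2k+1$, let
\[u_v(k^2+s)=vk^2+\tfrac12\big(s+\min(s,\theta(2k+1))\big).\]
So between consecutive squares the slope is $1$ for a fraction $\theta$ of the way, and $\frac12$ afterwards. Set
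\[\gamma_v(x)=\lfloor u_v(x)+\tfrac12\rfloor,\qquad w_x=\lfloor\sqrt x\rfloor^2.\]
We have $0\le u_v(x)\le x$, and $u_{v'}(x)-u_v(x)\ge(v'-v)w_x$ for $v'\ge v$. It follows that this is a fan. The \emph{weight} of a signature or shadow is the least value of $w(S)$ among the traces $S$ of independent sets which produce it.

\begin{lemma}\label{lem:count}
For $t>0$, let $\Xi_v(t)$ be the sum of $e^{-t\cdot\mathrm{weight}}$ over all signatures on $\gamma_v$. Then
\[\log\Xi_v(t)\le\frac{c(v)}t+\frac6{\sqrt t}+\frac2{1-v}.\]
\end{lemma}
\begin{proof}
If $\gamma_v(x)=x$, then $\frac12\ge u_1(x)-u_v(x)\ge(1-v)x/4$. So the cut has at most $2/(1-v)$ diagonal sites, and each shadow belongs to at most $2^{2/(1-v)}$ signatures. This accounts for the last term, and it remains to sum over shadows.

Represent each shadow by a trace $S$ which minimises $w(S)$ and, subject to that, $\sum_{x\in S}x$. Since $w_x$ is non-decreasing, $S$ obeys three rules.
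\begin{enumerate}
\item If steps $x$ and $x+1$ do not both rise, then $\{x,x+1\}\not\subseteq S$. For if step $x+1$ does not rise, the two sites are adjacent. If only step $x+1$ rises, we could delete $x$ without changing the shadow.
\item If steps $x+1$ and $x+2$ rise, then $\{x,x+1,x+2\}\not\subseteq S$, as we could delete $x+1$.
\item If steps $x+1$, $x+2$ and $x+3$ rise, then $\{x,x+2,x+3\}\not\subseteq S$. Replacing $x+2$ by $x+1$ would preserve both independence and the shadow.
\end{enumerate}

Write $S$ as a binary word, padded with zeros beyond $L$. Consider the block $k^2\le x<(k+1)^2$, where $k\ge1$. In it each 1 contributes a factor $q=e^{-tk^2}$. Divide the block into a steep part $x\le k^2+\theta(2k+1)$ and a shallow remainder. Their lengths are at most $\theta(2k+1)+1$ and $(1-\theta)(2k+1)$.

All steps between sites of the steep part rise, so by rules 2 and 3 it avoids 111 and 1011. With 00 placed in front, it is a concatenation of the words 0, 01 and 0011. In the shallow part $u_v$ has slope at most $\frac12$, so two successive steps within it cannot both rise. By rule 1, with its first letter replaced by 0, it is a concatenation of 0 and 01.

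By (\ref{eq:lambda}) and induction on $l$, the concatenations of length $l$ of these two kinds contribute at most $\lambda_1(q)^l$ and $\lambda_0(q)^l$ respectively. The block therefore contributes a factor of at most
\[(1+q)^4\big(\lambda_0(q)^{1-\theta}\lambda_1(q)^\theta\big)^{2k+1}.\]
Let $\Phi(s)=(1-\theta)\log\lambda_0(e^{-s})+\theta\log\lambda_1(e^{-s})$. This function is decreasing and is at most $e^{-s}$. So the logarithm of the factor is at most
\[6e^{-tk^2}+(2k-1)\Phi(tk^2)\le6e^{-tk^2}+\int_{(k-1)^2}^{k^2}\Phi(tx)\,dx.\]
The sum of this over $k\ge1$ is at most $6/\sqrt t+c(v)/t$.
\end{proof}

\begin{theorem}\label{thm:minors}
Over any field, and uniformly in $L$ and $\Omega\subseteq O_L$,
\[\frac{\delta_r(C_\Omega)}r\ge\frac{(\log r)^2}{4c_*}-O\big((\log r)^{3/2}\big)\qquad\mbox{as }r\to\infty.\]
\end{theorem}
\begin{proof}
Lemma \ref{lem:switch} is an identity with integer coefficients, so it holds over any field. Take one of its tuples $I_1,\ldots,I_r$, and let $\bar w_v$ be the mean of $w$ over their traces on $\gamma_v$. The signatures are different, so convexity of the exponential gives $re^{-t\bar w_v}\le\Xi_v(t)$. Put $\ell=\log r$ and $t=2c(v)/\ell$. By Lemma \ref{lem:count},
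\[\bar w_v\ge\frac{\ell^2}{4c(v)}-O(\ell^{3/2})-O\Big(\frac\ell{1-v}\Big).\]
We integrate this over $0<v<1-1/\ell$, use $\bar w_v\ge0$ for larger $v$, and apply (\ref{eq:average}).
\end{proof}

\section{Generating the series}\label{sec:implementation}

Following Baxter (\cite{B68}), we write the leading eigenvector of the row transfer matrix as a product of matrices. We shrink these matrices by elimination. This avoids the square roots and block eigenvalues which diagonalization requires in \cite{Chan}, and works modulo every prime.

\subsection{Reduction to strips}

Fix a width $W$. For $\sigma\subseteq\{1,\ldots,W\}$, let $\mu(\sigma)=z^{|\sigma|}$ if $\sigma$ has no two consecutive elements, and $\mu(\sigma)=0$ otherwise. For functions on all such subsets, define
\[(Tf)(\sigma)=\sum_{\tau\cap\sigma=\emptyset}\mu(\tau)f(\tau),\qquad\langle f,g\rangle=\sum_\sigma\mu(\sigma)f(\sigma)g(\sigma).\]
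Then $T$ is self-adjoint. Put $f_k=T^k\one$, so that $f_k(\sigma)$ is the partition function of $k$ rows next to a boundary row $\sigma$.

Modulo $z$, $T$ is the rank one projection $f\mapsto f(\emptyset)\one$. Apply Hensel's lemma to its characteristic polynomial over $\mathbb Z[[z]]$. The module of functions splits into two invariant summands, with $T$ acting as a scalar $\Lambda_W=1+O(z)$ on the first and vanishing modulo $z$ on the second. If $\psi$ is the component of $\one$ in the first summand, then $\psi\equiv\one\pmod z$ and
\begin{equation}
f_k\equiv\Lambda_W^k\psi\pmod{z^k}.\label{eq:power}
\end{equation}

\begin{lemma}\label{lem:strip}
\begin{enumerate}
\item[(i)] $\kappa\equiv\Lambda_{n+1}/\Lambda_n\pmod{z^n}$, and the first $n$ coefficients of $\kappa$ are integers of absolute value at most $(8(n+1)^2)^n$.
\item[(ii)] Let the coefficients lie in $\mathbb F_p$ and let $h\ge1$. If $g\equiv f_h\pmod{z^h}$, then $\langle g,Tg\rangle/\langle g,g\rangle\equiv\Lambda_W\pmod{z^{2h}}$.
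\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is the finite lattice argument of \cite{dNE}. Let $\varphi_{i,j}$ be the sum of $\varphi(\Gamma)$ over connected sets, up to translation, with an $i\times j$ bounding box. It has order at least $i+j-1$. By (\ref{eq:mayer}), the partition function $Z_{W,k}=f_k(\emptyset)$ of a rectangle satisfies
\[\log Z_{W,k}=\sum_{i\le W,\ j\le k}(W-i+1)(k-j+1)\varphi_{i,j}.\]
Hence $\log\kappa=\sum_{i,j}\varphi_{i,j}$ and, using (\ref{eq:power}),
\[\kappa\equiv\frac{Z_{n+1,n+1}Z_{n,n}}{Z_{n+1,n}Z_{n,n+1}}\equiv\frac{\Lambda_{n+1}}{\Lambda_n}\pmod{z^n}.\]
Put $b=(n+1)^2$. Each of these partition functions has constant term $1$ and is dominated coefficientwise by $1/(1-bz)$, so its reciprocal is dominated by $1/(1-2bz)$. The quotient is therefore dominated by $1/(1-8bz)$.

(ii) By (\ref{eq:power}), $g=\Lambda_W^h\psi+z^hg'$ for some $g'$. As $T$ is self-adjoint,
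\[\langle g,(T-\Lambda_W)g\rangle=z^{2h}\langle g',(T-\Lambda_W)g'\rangle.\]
Finally $\langle g,g\rangle\equiv1\pmod z$.
\end{proof}

\subsection{Shrinking without diagonalization}

We now work over $\mathbb F_p[z]/(z^h)$. Let $\omega>2$ be such that $d\times d$ matrices over any field can be multiplied in $O(d^\omega)$ operations. The same bound then holds for finding a maximal invertible submatrix and for inverting it (\cite{IMH}). We write $O^*$ for bounds on bit operations which omit factors polynomial in $h$, $W$ and $\log p$.

\begin{lemma}\label{lem:factor}
A matrix $X$ with at most $d$ rows and columns can be factored in time $O^*(d^\omega)$ as $X=YV$, where $V$ has $\rho_h(X)$ rows and has a right inverse.
\end{lemma}
\begin{proof}
If $X\ne0$, write $X=z^sX'$ with $X'\not\equiv0\pmod z$. Permute the rows and columns so that the top left block $P$ of $X'$ is a maximal invertible submatrix modulo $z$. We can invert $P$ modulo $z^h$ by a geometric series. Then
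\[X=z^s\begin{pmatrix}P&Q\\P'&Q'\end{pmatrix}=z^s\begin{pmatrix}P\\P'\end{pmatrix}\begin{pmatrix}I&P^{-1}Q\end{pmatrix}+\begin{pmatrix}0&0\\0&z^s(Q'-P'P^{-1}Q)\end{pmatrix}.\]
By maximality the last block is divisible by $z^{s+1}$. We repeat the process on it, and finish after at most $h$ rounds. The rows extracted form $V$, which is unitriangular on the pivot columns and so has a right inverse. The pivots are those of the reduction of $X$ to Smith form, so there are $\rho_h(X)$ of them.
\end{proof}

Identify $\sigma$ with its sequence of spins. A \emph{matrix product of size at most $d$} is an expression
\[f(\sigma)=F_1(\sigma_1)F_2(\sigma_2)\cdots F_W(\sigma_W),\]
in which $F_1$ is a row vector, $F_W$ is a column vector, and no matrix has more than $d$ rows or columns. Let $f^{(j)}$ be the matrix of values of $f$, with rows indexed by $(\sigma_1,\ldots,\sigma_j)$ and columns by $(\sigma_{j+1},\ldots,\sigma_W)$. The next lemma adapts the usual two-sweep rounding of matrix products (see \cite{Oseledets}) to truncated series.

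\begin{lemma}\label{lem:shrink}
A matrix product of size at most $d$ for $f\ne0$ can be converted in time $O^*(d^\omega)$ into one of size at most $\max_j\rho_h(f^{(j)})$.
\end{lemma}
\begin{proof}
For $j=1,\ldots,W-1$, stack $F_j(0)$ above $F_j(1)$. By the transpose of Lemma \ref{lem:factor}, factor the result as $VY$, where $V$ has a left inverse. Replace the $F_j(b)$ by the two halves of $V$, and $F_{j+1}(b)$ by $YF_{j+1}(b)$. By induction, the matrix $\mathcal L_j$ with rows $F_1(\sigma_1)\cdots F_j(\sigma_j)$ now has a left inverse.

Next, for $j=W,\ldots,2$, place $F_j(0)$ beside $F_j(1)$ to form $X$, and factor $X=YV$. Replace the $F_j(b)$ by the two halves of $V$, and $F_{j-1}(b)$ by $F_{j-1}(b)Y$. Just before this replacement we have $f^{(j-1)}=\mathcal L_{j-1}X\mathcal R$, where $\mathcal R$ is built from $F_{j+1},\ldots,F_W$ and has a right inverse by induction. So by (S2) the new number of rows of $F_j$ is $\rho_h(X)=\rho_h(f^{(j-1)})$. No step changes $f$ or increases a dimension.
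\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

Applying $T$ to a matrix product at most doubles its size. The new $F_j(b)$ is the $2\times2$ block matrix whose $(t,t')$ block, for $t,t'\in\{0,1\}$, is
\[(1-tt')(1-bt')z^{t'}F_j(t').\]
At $j=1$ we fix $t=0$, and at $j=W$ we sum over $t'$.

If $f$ and $g$ have matrices $F_j$ and $G_j$, then $\langle f,g\rangle=M_W(0)+M_W(1)$, where $M_0(0)=1$, $M_0(1)=0$ and
\[M_j(b)=z^bF_j(b)^T\big(M_{j-1}(0)+(1-b)M_{j-1}(1)\big)G_j(b).\]
This takes $O(W)$ matrix multiplications.

To find $n$ terms, put $h=\lceil n/2\rceil$ and proceed as follows.
\begin{enumerate}
\item Take the primes in order until their product exceeds $2(8(n+1)^2)^n$. Carry out steps 2 and 3 for each such prime $p$ and for $W=n,\,n+1$.
\item Start from $\one$. Working modulo $z^h$, apply $T$ and shrink by Lemma \ref{lem:shrink}. Do this $h$ times.
\item Read the entries of the resulting matrices as polynomials of degree less than $h$, and call the product $g$. With no further shrinking, calculate $\langle g,Tg\rangle/\langle g,g\rangle$ modulo $z^n$.
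\item Divide the result for $W=n+1$ by that for $W=n$, and combine the primes by the Chinese Remainder Theorem.
\end{enumerate}
Step 2 is exact modulo $z^h$, so $g\equiv f_h\pmod{z^h}$. By Lemma \ref{lem:strip}, the output is $\kappa$ modulo $z^n$.

\section{Convergence}\label{sec:convergence}

We can now relate the number of correct terms to the size of the matrices.

\begin{theorem}\label{thm:size}
For $a=0,1$,
\[\pi\sqrt{n/30}-O(\log n)\le\log m_a(n)\le\sqrt{c_*n/2}+O(n^{1/4}).\]
In particular, $1.774^{\sqrt n}\le m_a(n)\le1.791^{\sqrt n}$ for all large $n$.
\end{theorem}
\begin{proof}
Let $r=m_a(n)$. By (\ref{eq:m}), $\delta_r(C(a))/r<n/8$ for large $L$. The upper bound follows from Theorem \ref{thm:minors}.

For the lower bound, put $M=\lfloor(n-1)/8\rfloor-1$, and now let $r$ be the number of $i$ with $p_i(a)\le M$. By the Rogers--Ramanujan identities (\cite{Andrews}), the number of $i$ with $p_i(a)=M$ is the number of partitions of $M$ into parts congruent to $\pm(1+a)$ modulo $5$. By Lehner's formula (\cite{Lehner}), this is asymptotic to a positive constant times $M^{-3/4}\exp(2\pi\sqrt{M/15})$. So $\log r=\pi\sqrt{n/30}+O(\log n)$.

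By Theorem \ref{thm:rr}, the non-negative numbers $s_1(a),\ldots,s_r(a)$ have mean at most $M$. At least $r/(M+1)$ of them are therefore less than $M+1$, and so $m_a(n)\ge r/(M+1)$. Finally, $e^{\pi/\sqrt{30}}>1.774$ and $e^{0.5825}<1.791$.
\end{proof}

The number $m_0(n)$ was defined by a particular truncation rule. The next theorem shows that no other real matrix product gives the same variational accuracy with smaller matrices.

\begin{theorem}\label{thm:necessary}
Let $W=2L+1$ with $L\ge n\ge2$. Let $g$ be a matrix product of size at most $d$ whose entries are real Laurent series in $z^{1/\nu}$, with $\langle g,g\rangle\ne0$. If $\langle g,Tg\rangle/\langle g,g\rangle=\Lambda_W+O(z^n)$, then $d\ge m_0(n)$.
\end{theorem}
\begin{proof}
Restrict to the configurations with $\mu\ne0$, and put $\tilde g=\mu^{1/2}g$, $\tilde\psi=\mu^{1/2}\psi$ and $\tilde T=\mu^{1/2}T\mu^{-1/2}$. Then $\tilde T$ is symmetric. Its constant term is the projection on the coordinate $\emptyset$, and the constant term of $\tilde\psi$ is the corresponding unit vector.

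Scale $\tilde g$ to have order $0$, so that $\tilde g^T\tilde g$ is a unit. Write $\tilde g=\xi\tilde\psi+\x$ with $\xi\in R$ and $\x^T\tilde\psi=0$. Then
\[\tilde g^T(\Lambda_W-\tilde T)\tilde g=\x^T(\Lambda_W-\tilde T)\x.\]
If $\x\ne0$, its leading coefficient vector is real and vanishes at $\emptyset$, so the right side has order exactly $2\ord\x$. Hence $\ord\x\ge n/2$, and $\xi$ is a unit. By (\ref{eq:power}), $\tilde g$ is a unit multiple of $\mu^{1/2}f_L$ modulo $z^{n/2}$.

Set the middle spin to $0$, and view both functions as matrices indexed by the left and right halves of the row. The first has rank at most $d$. The second is $A(0)^2$. By (S2), (S3) and Lemma \ref{lem:stable}, $d\ge\rho_{n/2}(A(0)^2)=\rho_{n/8}(C(0))=m_0(n)$.
\end{proof}

The matrices in our algorithm obey the same upper bound as the CTMs.

\begin{theorem}\label{thm:time}
The algorithm of Section \ref{sec:algorithm} uses matrices of size at most $\exp(\sqrt{c_*n/2}+O(n^{1/4}))$. It finds $n$ terms of $\kappa$ in $O(4^{\sqrt n})$ bit operations.
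\end{theorem}
\begin{proof}
We bound $\rho_h(f_k^{(j)})$ over $\mathbb F_p$, for $k\ge1$. Place the $k$ rows at heights $0\le y<k$ and the boundary row at $y=-1$, with the origin in column $j$. The half-plane $y\ge0$ without the origin is the union of four octants, which meet along the two diagonals and the vertical axis. Splitting according to the spin at the origin, we write $f_k^{(j)}$ as a sum of two matrices of the form
\[P\,C_{\Omega_1}C_{\Omega_2}^TC_{\Omega_3}C_{\Omega_4}^T\,Q.\]
Here $\Omega_i$ is the part of the rectangle in the $i$th octant, with the neighbour of the origin removed if the origin is occupied. The matrices $P$ and $Q$ have entries in $R$. They contain the constraints from the boundary row and the remaining site weights in row $0$.

Let $X$ be the product of the four octant matrices. By (S1) and Theorem \ref{thm:minors},
\[s_r(X)\ge\frac{\delta_r(X)}r\ge\frac{(\log r)^2}{c_*}-O\big((\log r)^{3/2}\big).\]
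So $\log\rho_h(X)\le\sqrt{c_*h}+O(h^{1/4})$. By (S2) the same holds for $f_k^{(j)}$, uniformly in $j$, $k$, $W$ and $p$. With $h=\lceil n/2\rceil$, Lemma \ref{lem:shrink} gives the stated size.

There are $O(n\log n)$ primes, each with $O(\log n)$ bits. The total time is therefore $\exp(\omega\sqrt{c_*n/2}+O(n^{1/4}))$. By \cite{CW} we may take $\omega=2.376$, and $2.376\times0.5825<1.385<\log4$.
\end{proof}

\section{Analysis}\label{sec:analysis}

The first orders of the eigenvalues can be read from Table 2 of \cite{Chan}. With superscripts for multiplicities, those of $A(0)$ begin
\[0,\ 2,\ 4,\ 6,\ 8^2,\ 10^2,\ 12^3,\ 14^3,\ 16^4,\ \mathbf{17},\ 18^4,\ 20^6,\ 22,\]
and those of $z^{-1/4}A(1)$ begin
\[0,\ 4,\ 6,\ 8,\ 10,\ \mathbf{11},\ 12,\ 14^2,\ 16^3,\ 18^3,\ 20^4,\ \mathbf{21},\ 22.\]
These agree with $2p_i(a)$ except for the three bold entries, each of which is smaller by $1$. So Theorem \ref{thm:rr} is an equality for $A(0)$ up to $r=18$, and the deviations have the sign it permits. They also show that the Rogers--Ramanujan partitions do not give the exact orders for hard squares.

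The same comparison suggests why the fit gave $1.69$. The number of these partitions with sum less than $n/8$ grows like $n^{-1/4}\exp(\pi\sqrt{n/30})$. The slope of its logarithm against $\sqrt n$ is $\pi/\sqrt{30}-1/(2\sqrt n)$. At $n=90$ this corresponds to an apparent growth constant of about $1.68$.

Theorem \ref{thm:size} also corrects the estimates of $\alpha$. An implementation whose cost is cubic in the matrix size has $\alpha$ between $5.58$ and $5.75$, rather than $4.85$. A quartic one has $\alpha$ between $9.9$ and $10.3$, rather than $8.21$. With ordinary matrix multiplication, our algorithm takes time $O(5.75^{\sqrt n})$.

\section{Conclusion}\label{sec:conclusion}

We have shown that the CTMs needed for $n$ terms of the hard squares series have size between $1.774^{\sqrt n}$ and $1.791^{\sqrt n}$, and that these terms can be generated in time $O(4^{\sqrt n})$. Both results come from the orders of the minors of a single octant. For models with positive, non-degenerate bond weights, these orders can be found exactly.

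For hard squares, we have not shown that $m_a(n)^{1/\sqrt n}$ converges. Since $\sqrt{c_0/2}=\pi/\sqrt{30}$, the whole gap between our bounds comes from the cuts of slope greater than $\frac12$. It remains open whether these cuts raise the growth constant above the Rogers--Ramanujan value.

\appendix

\section{The constants}

In (\ref{eq:lambda}), put $x=1/\lambda$ and $y=qx^2$, so that $x=1-y-jy^2$ and $dq/q=dy/y-2\,dx/x$. Let $x_j=1/\lambda_j(1)$. Then
\[c_j=-\int_0^1\log x\,\frac{dq}q=(\log x_j)^2-\int_0^{x_j^2}\log(1-y-jy^2)\,\frac{dy}y.\]

For $j=0$ we have $x_0=(\sqrt5-1)/2$. Landen's dilogarithm value $\mathrm{Li}_2(x_0^2)=\pi^2/15-(\log x_0)^2$ gives $c_0=\pi^2/15<0.658$.

For $j=1$ we have $x_1+x_1^2+x_1^4=1$, so $0.56984<x_1<0.56985$. Expanding the logarithm gives
\[c_1=(\log x_1)^2+\sum_{k\ge1}\frac{l_kx_1^{2k}}{k^2},\]
where $l_k=1,3,4,7,11,18,29,\ldots$ are the Lucas numbers. Here $(\log x_1)^2<0.3163$, and the first six terms of the series add up to less than $0.4261$. The seventh term is less than $0.00023$, and each later term is less than $0.55$ times the one before. The tail is thus less than $0.0006$, and $c_1<0.743$.

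Finally, by Jensen's inequality on $\frac12\le v\le1$,
\[\frac1{c_*}\ge\frac1{2c_0}+\frac1{c_0+c_1}>\frac1{1.316}+\frac1{1.401}>1.47365.\]
Hence $c_*<0.6786$ and $\sqrt{c_*/2}<0.5825$.

\end{document}
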